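\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\g{\mathfrak g}\def\fl{\mathfrak l}\def\fn{\mathfrak n}
\def\A{\mathcal A}\def\B{\mathcal B}\def\F{\mathcal F}\def\HH{\mathcal H}
\def\LL{\mathcal L}\def\Q{\mathcal Q}\def\Y{\mathcal Y}
\def\eps{\varepsilon}\def\wh{\widehat}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator*{\Res}{Res}
\def\eref#1{Eq.~(\ref{#1})}
\newtheorem{prop}{Proposition}
\def\step#1{\medskip\noindent\textit{#1}}
\def\qed{\hfill$\square$\medskip}

\title{Conformal partial wave reduction for fields of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give differential operators that extract every contribution to the operator product expansion of two conformal fields, for arbitrary spins and scaling dimensions in any spacetime dimension $D\geq3$. We also determine, for all values of the parameters, how many of these contributions can be reached by intertwining operators.
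\end{abstract}

\section{Introduction}

A partial wave expansion sorts a conformal correlation function according to the representations in the operator product expansion (OPE). Wightman positivity then becomes a condition on numerical amplitudes \cite{NRT05}. Beyond four points the partial waves are complicated, and one would like to obtain the amplitudes without them.

Neumann, Rehren and Wallenhorst \cite{NRW} proposed to remove one field at a time, by maps
\begin{equation}\label{red}
\phi_\lambda(x)=\iota_x\circ E(\partial_1,\partial_2)\circ(x_{12}^2)^N\,\phi_1(x_1)\phi_2(x_2)
\end{equation}
that intertwine the actions of the conformal group. Here $\iota_x$ sets $x_1=x_2=x$. They found these intertwiners for two scalar fields of equal dimension in $D=4$. Since $\phi_\lambda$ is in general a tensor, a second reduction needs operators for fields with spin, which they left as a further task. They also confined the method to integer dimensions, as in theories with global conformal invariance (GCI, \cite{NT}). The method was pursued in \cite{Wa}, and applied to a 4-point function of currents in \cite{Wy}.

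Covariant bidifferential operators on \emph{smooth} functions have been studied extensively. For scalar input and output, see \cite{OR,So} for generic weights and \cite{Cl} for all weights. Tensor output is treated in \cite{PZ,Pe,BEPS}, differential forms as input in \cite{BCK}, and general bundles, away from excluded weights, in \cite{Kr}. The reduction problem has two further features. The product of two fields is singular, and its singularities are bounded by the twists in the OPE. And the existence of an intertwiner does not suffice, because it may annihilate the very contribution that it is meant to select.

\medskip

In Sect.~\ref{sRed} we solve the reduction problem for all spins, all real scaling dimensions and all $D\geq3$. One finite formula, \eref{E}, gives operators of the form (\ref{red}) that are dual to the 3-point structures. In any unitary theory they produce every quasiprimary field in the OPE and annihilate all other contributions. No representation is excluded.

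These operators are covariant on the product of the fields, but not always on arbitrary functions with the same singularities. In Sect.~\ref{sInt} we determine exactly what can be achieved with true intertwiners. Proposition~\ref{P2} gives their number, and the number of 3-point structures that they detect, for all spins, dimensions and twist bounds.

Sect.~\ref{sApp} draws the consequences. In four dimensions, for an OPE of twist $\geq2$, intertwiners are exhaustive at every twist except 4, whatever the spins. At twist 4 they fail already for free fields. We also find that the operators of \cite{NRW} miss the conserved vector current. Finally, iterating \eref{E} gives a necessary and sufficient test of positivity.

\section{Reduction operators}\label{sRed}

Let $D\geq3$ and $r=\lfloor D/2\rfloor$. We use Euclidean coordinates and the complex conformal algebra $\g$, with generators $P_a,H,J_{ab},K_a$ and $[K_a,P_b]=2\delta_{ab}H+2J_{ab}$. Put $\fl=\CC H\oplus so(D)$ and $R=\CC[P_1,\dots,P_D]$. An irreducible finite-dimensional $\fl$-module $V_\lambda$ has a \emph{type} $\lambda=(\Delta;\ell)$. The \emph{level} $\Delta\in\RR$ is the eigenvalue of $H$, and $\ell=(\ell_1,\dots,\ell_r)$ is a highest weight of $so(D)$. The \emph{twist} is $\Delta-\ell_1$. A vector operator changes $\ell_1$ by at most 1. If it also raises the level by 1, it lowers neither $\Delta-\ell_1$ nor $\Delta+\ell_1$.

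Let $X$ be a space with a dimension operator $d$, spin operators $\Sigma_{ab}$, and a vector of commuting operators $k_a$ that raise $d$ by 1. We write $\F(X)$ for the $X$-valued polynomials in $x$, equipped with
\begin{equation}\label{t}
\begin{gathered}
t(P_a)=\partial_a,\qquad t(H)=x\partial+d,\qquad t(J_{ab})=x_a\partial_b-x_b\partial_a+\Sigma_{ab},\\
t(K_a)=2x_a(x\partial+d)-x^2\partial_a+2\Sigma_{ab}x_b+k_a .
\end{gathered}
\end{equation}
An element $G\in\g$ acts on functionals by $u\mapsto u\circ t(G)$. The transformation law $t^\lambda$ of a quasiprimary field of type $\lambda$ is the case $X=V_\lambda^*$, $d=\Delta$, $k=0$.

Now fix two fields $\phi_i$ of types $\mu_i$, with dimensions $d_i$ and spin representations $V_i$. Let $\A$ be the span of the functions $|y|^sp(y)$ on $\RR^D\setminus0$, with $s\in\RR$ and $p$ a polynomial. In the variables $x=x_2$, $y=x_{12}$, the operators $t^{\mu_1}_{x_1}+t^{\mu_2}_{x_2}$ take the form (\ref{t}), with
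\[
X=\Y:=\A\otimes V_1^*\otimes V_2^*,\quad d=y\partial_y+d_1+d_2,\quad
\Sigma=y\wedge\partial_y+\Sigma^1+\Sigma^2,\quad k_a=t^{\mu_1}_y(K_a).
\]
The equivariant maps $V_\lambda^*\to\Y$ form the space $S(\lambda)$ of \emph{3-point structures}, and their images span the component of $\Y$ of type $\lambda$. By restriction to the unit sphere (cf.\ \cite{KS}),
\[
m(\lambda):=\dim S(\lambda)=\dim\Hom_{so(D-1)}(V_\lambda,V_1\otimes V_2).
\]
Let $\Y^\vee$ be the direct sum of the duals of these components, so that $\Hom_\fl(V_\lambda,\Y^\vee)=S(\lambda)^*$.

For $\tau\in\RR$, let $\Y_\tau\subset\Y$ be the sum of the components of twist $\geq\tau$. It is preserved by the $k_a$. Hence $\B_\tau=\F(\Y_\tau)$ is a conformally invariant space of functions of two points. Its functionals at $x=0$ form the $\g$-module
\[
T_\tau=R\otimes\Y_\tau^\vee ,
\]
whose levels are $\geq\tau$ and finite-dimensional. For scalar fields, the twist bound is a bound on the power of $x_{12}^2$. The setting of \cite{NRW} is $\tau=0$.

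Each $u\in T_\tau$ defines an operator $(\wh uf)(x)=u\big(f(x+\cdot\,,x+\cdot)\big)$. To compare with \eref{red}, split $\B_\tau$ into invariant classes according to the exponent of $y^2$ modulo $\ZZ$. A function of type $\lambda$ is a sum of terms $(y^2)^qh(y)$, with $h$ harmonic of degree at most $\ell_1+\sigma$, where $\sigma$ is the sum of the first weights of $V_1$ and $V_2$. Therefore $2q\geq\tau-d_1-d_2-\sigma$. Each class is thus made polynomial by a fixed power $(x_{12}^2)^N$, and on it $\wh u$ has the form (\ref{red}) with a polynomial $E$.

\medskip

By a \emph{unitary OPE} we mean a covariant formal expansion
\begin{equation}\label{ope}
\phi_1(x+y)\phi_2(x)=\sum_i\big(s_i(y)\,O_i(x)+\text{terms with derivatives of }O_i\big),
\end{equation}
with coefficients in $\Y$ and finitely many terms of each type. The $O_i$ are quasiprimary of types $\lambda_i$, and $s_i\in S(\lambda_i)$. The $O_i$ and their derivatives, identified with states, span a unitary $\g$-module $\HH$, with $P_a^*=K_a$. Under GCI this is the Taylor expansion of $(x_{12}^2)^N\phi_1\phi_2$ \cite{BN,NRT08}. For other theories it is the usual OPE, which we take as a hypothesis. By recombining the $O_i$, we may assume that the $s_i$ are linearly independent.

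Let $\tau$ be a lower bound for the twists of the $O_i$. By unitarity, $\tau=0$ is always allowed. Derivatives do not lower the twist, so evaluation on \eref{ope} is a $\g$-homomorphism $\pi:T_\tau\to\HH$.

The quadratic Casimir operator $C$ has the value $c_\lambda=\Delta(\Delta-D)+\sum_i\ell_i(\ell_i+D-2i)$ on a quasiprimary vector of type $\lambda$. On any vector of that type it equals $c_\lambda-\sum_aP_aK_a$. Since it commutes with $R$, its action on $T_\tau$ is
\[
C=C_0-B,\qquad B=\sum_aP_a\otimes k_a^T,
\]
where $C_0$ multiplies the component of type $\mu$ of the factor $\Y^\vee_\tau$ by $c_\mu$. For $\lambda$ of twist $\geq\tau$ and $e\in S(\lambda)^*$, define
\begin{equation}\label{E}
E_\lambda(e)=\Res_{\zeta=0}\ \frac1\zeta\sum_{0\leq n\leq\Delta-\tau}\Big[(C_0-c_\lambda-\zeta)^{-1}B\Big]^n e .
\end{equation}
This is an $\fl$-map $V_\lambda\to T_\tau$ which does not depend on the model. The \emph{leading term} of such a map is its value at $P=\partial_1+\partial_2=0$. For $E_\lambda(e)$ it is $e$.

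\begin{prop}\label{P1}
For every unitary OPE of twist $\geq\tau$,
\begin{equation}\label{sel}
\wh E_\lambda(e)\,\phi_1(x_1)\phi_2(x_2)=\sum_{i:\,\lambda_i=\lambda}\langle e,s_i\rangle\,O_i(x).
\end{equation}
In particular, every $O_i$ is obtained in this way. \eref{sel} also holds for any $\fl$-map $E:V_\lambda\to T_\tau$ with leading term $e$ and $K_aE=0$.
\end{prop}

\noindent\textit{Proof.}
$B$ lowers the level of the factor $\Y_\tau^\vee$, so $B^ne=0$ for $n>\Delta-\tau$, also with functions of $C_0$ inserted. Hence \eref{E} is the residue of $(c_\lambda+\zeta-C)^{-1}e$. It is the component of $e$ in the generalized eigenspace of $C$ for $c_\lambda$, and $\pi E_\lambda(e)$ is the corresponding component of $\pi e$. On the vectors of type $\lambda$ in $\HH$ we have $C=c_\lambda-\sum_aK_a^*K_a$. That component is therefore the orthogonal projection of $\pi e$ onto the joint kernel of the $K_a$. The projection removes the derivative terms of \eref{ope} and keeps the others.

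If $K_aE=0$, then $\pi E$ lies in the same kernel and differs from $\pi e$ by derivatives. So it is the same projection. \qed

The use of the Casimir operator to construct covariant operators is familiar, see e.g.\ \cite{CS}, and the positivity argument is that of Parthasarathy's inequality \cite{Pa}. Combining them allows us to keep the representations for which denominators $c_\mu-c_\lambda$ vanish.

\section{Intertwining differential operators}\label{sInt}

An \emph{intertwiner} of type $\lambda$ is an $\fl$-map $E:V_\lambda\to T_\tau$ with $K_aE=0$. Equivalently,
\[
\wh E\circ(t^{\mu_1}_{x_1}+t^{\mu_2}_{x_2})=t^\lambda_x\circ\wh E\qquad\text{on }\B_\tau .
\]
Let $I_\tau(\lambda)$ be the dimension of the space of intertwiners, and $I^0_\tau(\lambda)$ that of the space of their leading terms. By Proposition~\ref{P1}, only the leading term matters in a unitary theory. All structures of type $\lambda$ are detected precisely when $I^0_\tau(\lambda)=m(\lambda)$.

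To state the result we recall some representation theory. Let $M_\nu=R\otimes V_\nu$ be the generalized Verma module, $\LL_\nu$ its irreducible quotient, and $\nabla_\nu$ its contravariant dual, which has the simple socle $\LL_\nu$. A prime on an $so(D)$-module denotes its mirror image: $\ell'=\ell$ for odd $D$, while $\ell_r$ changes sign for even $D$. For $\nu=(\Delta_\nu;\ell)$ put $\nu'=(D-\Delta_\nu;\ell')$.

A finite-dimensional irreducible $\g$-module $F$ of highest weight $(f_0,\dots,f_r)$ has a \emph{BGG sequence} of types
\[
\nu_p=(p-f_p;\ f_0+1,\dots,f_{p-1}+1,f_{p+1},\dots,f_r),\qquad\nu_{D-p}=\nu_p'\qquad(0\leq p<D/2).
\]
For even $D$ there are two types in position $r$: the type $\nu_r^+$ given by the same formula, and $\nu_r^-=(\nu_r^+)'$. If $M_j$ is the sum of the Verma modules in position $j$, there is an exact sequence \cite{Le}
\begin{equation}\label{bgg}
0\to M_D\to\dots\to M_1\to M_0\to F\to0,
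\end{equation}
all of whose components are nonzero. Let $Z_j$ be the cokernel of $M_{j+1}\to M_j$. Thus $Z_0=F$, $Z_j\subset M_{j-1}$ for $j\geq1$, and $Z_{D+1}=0$.

We call $\nu$ \emph{long} if $\xi=D/2-\Delta_\nu$ is positive, lies in $\ell_1+\ZZ$, and for even $D$ is at least $|\ell_r|$. The long types in a BGG sequence are the $\nu_p$ with $p<D/2$, for even $D$ only. Up to scalars, the homomorphisms between distinct modules $M_\nu$ are the components of (\ref{bgg}) and one map $M_{\nu'}\to M_\nu$ for each long $\nu$. For this classification and the characters of the $\LL_\nu$, see \cite{BC,ES}.

The two fields enter through the $\fl$-module $U=V_1'\otimes V_2$, placed at level $d_1-d_2$. For an $\fl$-module $W$ put
\[
n_{12}(W)=\dim\Hom_\fl(W,U),\qquad n(W)=n_{12}(W)+n_{21}(W),
\]
where $n_{21}$ is defined with the fields exchanged. For a BGG sequence, let $m_j$ be the sum of $m(\mu)$ over the types in position $j$, and put
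\begin{equation}\label{z}
h_j=\begin{cases}n_{12}(F)&j=0,1,D-1,D,\\0&\text{otherwise,}\end{cases}
\qquad z_0=h_0,\quad z_j=h_j+m_{j-1}-z_{j-1}.
\end{equation}
The twist bound enters as follows. Call a type $(\Delta;\ell)$ \emph{visible} if $\Delta+\ell_1\leq D-\tau$. If a type in a BGG sequence is visible, so are those in earlier positions. Define
\[
z_j^\tau=\begin{cases}
z_j&\text{if $j<D$ and all types in position $j+1$ are visible,}\\
z_j+n(\LL_{\nu_r^\mp})&\text{if $j+1=D/2$, and $\nu_r^\pm$ is visible but $\nu_r^\mp$ is not,}\\
\sum_\mu m(\mu)&\text{otherwise, summed over the visible $\mu$ in position $j$.}
\end{cases}
\]

\begin{prop}\label{P2}
Let $\lambda=(\Delta;\ell)$ have twist $\geq\tau$, and put $\nu=(D-\Delta;\ell)$. The numbers $I=I_\tau(\lambda)$ and $I^0=I^0_\tau(\lambda)$ are as follows.
\begin{enumerate}
\item[(a)] If $\nu$ is long and $\nu'$ is visible, then $I=m(\lambda)+n(M_\nu)-n(M_{\nu'})$. Moreover $I^0=n(\LL_\nu)$, unless $\LL_\nu$ is finite-dimensional, in which case $I^0=n_{12}(\LL_\nu)$.
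\item[(b)] If (a) does not apply and $\nu=\nu_p$ with $p\neq D/2$, then $I^0=z_p^\tau$ and $I=I^0+z^\tau_{p+1}$.
\item[(c)] If $D$ is even, $\nu=\nu_r^\pm$ and $\nu_{r+1}$ is visible, then $I^0=n(\LL_\nu)$ and $I=I^0+z^\tau_{r+1}$.
\item[(d)] In all other cases $I=I^0=m(\lambda)$.
\end{enumerate}
In cases (b)--(d), each possible leading term $e$ is realized by the intertwiner
\begin{equation}\label{lim}
\lim_{\eps\to0}\ \sum_{n\geq0}\frac1{C_0-c_\lambda-2n\eps}\,B\cdots\frac1{C_0-c_\lambda-4\eps}\,B\,\frac1{C_0-c_\lambda-2\eps}\,B\,e .
\end{equation}
\end{prop}

The proof occupies the rest of this section. We turn the intertwining condition into a system of differential equations with constant coefficients on $\RR^D\setminus0$, determine that system, and count its homogeneous solutions. From now on, $\Hom$ and $\Ext$ without a subscript refer to $\fl$-equivariant $R$-modules with semisimple action of $\fl$. The $M_\mu$ are projective in this category.

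\step{Step 1: Transposition.}
The anti-automorphism $P\leftrightarrow K$, $H\mapsto H$, $J\mapsto-J$ turns (\ref{t}) into a representation of $\g$ on $\F(X)$. Then $X$ is an $R$-module with $P_a$ acting as $k_a$, and $\F(X)$ is coinduced from it. For a $\g$-module $W$ with levels bounded below, evaluation at $x=0$ gives
\begin{equation}\label{frob}
\Hom_\g(W,\F(X))=\Hom(W,X).
\end{equation}
The inverse sends $\varphi$ to $v\mapsto\varphi(e^{xK}v)$. In particular $\F(V_\nu)=\nabla_\nu$.

The negative formal transposes of the operators (\ref{t}) have the same form, with $(d,\Sigma,k)$ replaced by $(D-d^T,-\Sigma^T,-k^T)$. This operation turns $V_\lambda^*$ into $V_\nu$. It turns $\Y$ into a module $\Q$, and $\Y_\tau$ into the quotient $\Q_\tau$ of $\Q$ by all invisible types. Every $\g$-map $\F(V_\nu)\to\F(\Q_\tau)$ commutes with translations. It is therefore a differential operator with constant coefficients, of finite order because the levels of $\Q_\tau$ are bounded above. Hence
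\begin{equation}\label{dual}
\{\text{intertwiners of type }\lambda\}=\Hom(\nabla_\nu,\Q_\tau),
\end{equation}
and the leading term is the restriction to the lowest level $V_\nu$.

Integrating the part of degree $-D$ over the unit sphere defines a functional on $\A$ that vanishes on derivatives. The associated pairing identifies $\Q$ with the space $\Y$ for two fields of dimensions $D-d_i$ with values in $V_i$. Thus $\F(\Q)$ is again a space of functions of two points, on which $x_1$ and $x_2$ play symmetric roles.

Apply to $\Q$ the conformal inversion in $y$ of the first of these fields. It turns $k_a$ into $\partial/\partial y_a$ (a sign is absorbed by $y\mapsto-y$), and $V_1$ into $V_1'$. It sends the degree $q$ to $-q-2(D-d_1)$. Consequently
\begin{equation}\label{Q}
\Q\cong\A\otimes U,\qquad P_a=\partial/\partial y_a,\qquad\text{level}=d_1-d_2-\text{degree}.
\end{equation}

\step{Step 2: The $R$-module $\nabla_\nu$.}
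Let $M=M_\nu$. Let $Z\subset M$ be the image of the incoming BGG map, with $Z=0$ if there is none. We claim that, as equivariant $R$-modules,
\begin{align}
\nabla_\nu&\cong M/Z\oplus Z&&\text{if $\nu$ is not long},\label{short}\\
\nabla_\nu&\cong M_{\nu'}\oplus\Theta,\quad 0\to M_{\nu'}\to M/Z\oplus Z\to\Theta\to0&&\text{if $\nu$ is long},\label{long}
\end{align}
where the sequence is exact and $\Theta$ is a $\g$-submodule of $\nabla_\nu$.

Deform $\Delta_\nu$ to $\Delta_\nu-\eps$, and work level by level over $\CC[[\eps]]$. The actions of $R$ and $so(D)$ do not depend on $\eps$. Let $\Lambda\subset M((\eps))$ be the lattice dual to $M[[\eps]]$ under the contravariant form. Then $\Lambda/\eps\Lambda=\nabla_\nu$. The character $\chi$ of $\Lambda/M[[\eps]]$ records the order of vanishing of the determinants of the form.

Jantzen's determinant formula (\cite[Satz 2]{Ja}, \cite[Thm.~1]{OY}; see \cite{PTY} for its use with conformal blocks) computes $\chi$ by the following rule. Start from $(\xi;b_1,\dots,b_r)$, with $b_i=\ell_i+D/2-i$. There is a term with $(\xi,b_i)$ replaced by $(\pm b_i,\pm\xi)$ whenever $\xi\mp b_i$ is a positive integer. For odd $D$ there is also a term with $\xi$ replaced by $-\xi$ if $2\xi$ is a positive integer. Terms that are singular for $so(D)$ are dropped. Each other term is made dominant by an element of the Weyl group of $so(D)$, and contributes the corresponding Verma character times the sign of that element. This yields
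\begin{equation}\label{jan}
\chi=\ch Z+\begin{cases}\ch M_{\nu'}&\text{if $\nu$ is long,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Indeed, suppose first that $\nu$ is in position $p$ of a BGG sequence. The rule gives each type in position $j>p$ once, with sign $(-1)^{j-p-1}$, except that for long $\nu$ the term $-\ch M_{\nu'}$ is absent. By (\ref{bgg}), the full alternating sum is $\ch Z_{p+1}$. This proves \eref{jan} for $p\neq D/2$. For even $D$, the case $p=r+1$ shows that $Z_{r+1}$ is irreducible. It therefore embeds in both $M_{\nu_r^\pm}$, which settles $p=D/2$ and gives
\begin{equation}\label{mid}
0\to Z_{r+1}\to M_{\nu_r^\pm}\to\LL_{\nu_r^\pm}\to0 .
\end{equation}
Now let $\nu$ lie outside the BGG sequences. If $\xi\notin b_1+\ZZ$, only the extra term for odd $D$ can occur, and it occurs exactly for long $\nu$. If $D$ is odd and $\xi=0$, all terms are singular. What remains is $|\xi|=|b_j|$ for some $j$. The terms with $i\neq j$ are then singular. The other terms exist only for $\xi>0$; they cancel for odd $D$ and give $\ch M_{\nu'}$ for even $D$. So \eref{jan} holds in all cases.

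Since $Z$ is a $\g$-submodule of the radical of $M$, the lattice $\Lambda_1=M[[\eps]]+\eps^{-1}Z$ is a $\g$-submodule of $\Lambda$. Sorting by powers of $\eps$ gives $\Lambda_1/\eps\Lambda_1\cong M/Z\oplus Z$ over $R$. If $\nu$ is not long, \eref{jan} gives $\Lambda_1=\Lambda$, which proves (\ref{short}).

If $\nu$ is long, $W=\Lambda/\Lambda_1$ has the character of $M_{\nu'}$. The space $\nabla_\nu/P\nabla_\nu$ is dual to the space of singular vectors of $M$. By the classification quoted above, it has no level above that of $\nu'$. By Nakayama's lemma, $W$ is then generated over $R[[\eps]]$ by its lowest level. This is a single copy of $V_{\nu'}$, on which $\eps$ must vanish. Thus $\eps W=0$, and comparison of characters gives $W\cong M_{\nu'}$. Reduction modulo $\eps$ yields the exact sequence of $\g$-modules
\[
0\to W\to\Lambda_1/\eps\Lambda_1\to\nabla_\nu\to W\to0 .
\]
Let $\Theta$ be the image of the middle map. Since $W$ is projective over $R$, (\ref{long}) follows.

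\step{Step 3: The BGG complex.}
The complex $\Hom(M_j,\Q)$ has terms of dimension $m_j$ and computes $\Ext^j(F,\Q)$. We may use the Koszul resolution of $F$ instead. By \eref{Q}, this gives the $\fl$-invariant part of the de Rham complex of $\A$ with coefficients in $F^*\otimes U$. The action of $P$ on $F$ appears as a flat connection, which is removed by the equivariant polynomial gauge transformation $e^{yP}$.

The algebra $\fl$ acts semisimply on forms with coefficients in $\A$, and by Cartan's formula it acts trivially on their cohomology. So the cohomology is that of the invariant forms. These are spanned by $1$, $d\log|y|$, the angular volume form $\omega$, and $d\log|y|\wedge\omega$, all of which are closed. Hence
\begin{equation}\label{coh}
\dim\Ext^j(F,\Q)=h_j,\qquad\dim\Hom(Z_j,\Q)=z_j .
\end{equation}
The second equality holds because $\Hom(Z_j,\Q)$ is the space of $j$-cocycles, whose dimensions obey the recursion (\ref{z}).

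\step{Step 4: Polyharmonic solutions.}
We show that
\begin{equation}\label{tors}
\dim\Hom(W,\Q)=n(W)\qquad\text{for }W=\Theta\text{ and for }W=\LL_{\nu_r^\pm}.
\end{equation}

These modules have rank zero over $R$. For $\Theta$ this follows from (\ref{long}). For $\LL_{\nu_r^\pm}$ it follows from (\ref{mid}), because the symmetry of (\ref{bgg}) gives $Z_r$ and $Z_{r+1}$ the same rank, which is half that of $M_r$. By equivariance, $W$ is supported on the null cone and is killed by a power of $P^2$.

Moreover, $W$ has no nonzero finite-dimensional $\g$-quotient. This is clear for $\LL_{\nu_r^\pm}$. A finite-dimensional composition factor of $\nabla_\nu$ requires $\nu=\nu_0$, by its central character and lowest level. It then occurs once, as the socle. It cannot also be a quotient of $\Theta$, which is infinite-dimensional with simple socle.

For the lower bound in (\ref{tors}), consider the maps $W\to\A\otimes U$ with polynomial values. They are given by $v\mapsto\varphi_0(e^{yP}v)$ with $\varphi_0\in\Hom_\fl(W,U)$, and form a family of dimension $n_{12}(W)$. They vanish on all levels above $d_1-d_2$. Let $\Phi:W\to\F(\Q)$ be the $\g$-map corresponding to one of them, and fix $x_1\neq x_2$. By translation invariance, the functional $v\mapsto\Phi(v)(x_1,x_2)$ is killed by a power of $\fn_2$, where $\fn_i$ is the nilradical of the stabilizer of $x_i$. Exchanging the two points gives a second family, of dimension $n_{21}(W)$, with the same property for $\fn_1$.

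Suppose that $\Phi$ belongs to both families. We have $\g=\fn_1\oplus\fl_{12}\oplus\fn_2$, where $\fl_{12}$ stabilizes both points and hence preserves the span of the components of the functional. The functionals killed by a power of $\fn_1$ form a $\g$-module. By the Poincar\'e--Birkhoff--Witt theorem, those components generate a finite-dimensional submodule of $W^*$. They must therefore vanish. So $\Phi=0$, and the two families are independent.

For the upper bound, note that every map $W\to\A\otimes U$ has polyharmonic values. If $f\in\A$ and $\square^kf=0$, extend $f$ to a distribution $\tilde f$ on $\RR^D$ and write $\square^k\tilde f=q(\partial)\delta$. The class of $(P^2)^{-k}q(P)\delta$ in $(R[1/P^2]/R)\delta$ is independent of the choices. It depends on $f$ equivariantly and $R$-linearly, with $\delta$ at level $D$. If it vanishes, $f$ has a polyharmonic, hence smooth, extension and is a polynomial. Since $\Hom_R(W,R[1/P^2]/R)=\Ext^1_R(W,R)$, we obtain
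\begin{equation}\label{upper}
\dim\Hom(W,\Q)\leq n_{12}(W)+\big[\Ext^1_R(W,R\delta)\big],\qquad[X]:=\dim(X\otimes U)^\fl .
\end{equation}

It remains to evaluate the last term. Put $X^\dagger=\Hom_R(X,R\delta)$. Comparing levels and reflecting the $so(D)$-modules gives $[M_\mu^\dagger]=n_{21}(M_{\mu'})$. Since $F$ has finite length, $\Ext_R^i(F,R)=0$ for $i<D$. Hence $Z_0^\dagger=0$, and for $j\leq D-2$ we have $\Ext^1_R(Z_j,R)=0$ and an exact sequence
\[
0\to Z_j^\dagger\to M_j^\dagger\to Z_{j+1}^\dagger\to0 .
\]
This is needed only for even $D$ and $j\leq r$, where $r\leq D-2$. Dualizing (\ref{long}) and (\ref{mid}) now gives
\begin{align*}
\big[\Ext^1_R(\Theta,R\delta)\big]&=[M_{\nu'}^\dagger]-[M_\nu^\dagger]=n_{21}(M_\nu)-n_{21}(M_{\nu'})=n_{21}(\Theta),\\
\big[\Ext^1_R(\LL_{\nu_r^\pm},R\delta)\big]&=[Z_{r+1}^\dagger]-[M_{\nu_r^\pm}^\dagger]=n_{21}(Z_r)-n_{21}(M_{\nu_r^\mp})=n_{21}(\LL_{\nu_r^\pm}).
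\end{align*}
This proves \eref{tors}, and shows that the two families span $\Hom(W,\Q)$.

\step{Step 5: The twist bound.}
The space $\Hom(M_\mu,\Q_\tau)$ equals $\Hom(M_\mu,\Q)$ if $\mu$ is visible, and vanishes otherwise. Thus $\Q_\tau$ may be replaced by $\Q$ for a module with visible generators and relations, and invisible relations may be omitted. We claim that
\begin{equation}\label{zt}
\dim\Hom(Z_j,\Q_\tau)=z_j^\tau .
\end{equation}
The first and third cases in the definition of $z_j^\tau$ follow from the presentation $M_{j+1}\to M_j\to Z_j$ and \eref{coh}. In the second case we must count the maps into $\Q$ from the cokernel of $M_{\nu_r^\pm}\to M_{r-1}$. By (\ref{mid}), this cokernel has the submodule $\LL_{\nu_r^\mp}$ with quotient $Z_{r-1}$. Since $\dim\Ext^1(Z_{r-1},\Q)=h_r=0$, the count is $z_{r-1}+n(\LL_{\nu_r^\mp})$.

Outside case (a), Eqs.~(\ref{dual}), (\ref{short}) and (\ref{long}) identify the intertwiners with
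\[
\Hom(M/Z,\Q_\tau)\oplus\Hom(Z,\Q_\tau).
\]
The first summand is the space of leading terms. Eqs.~(\ref{mid}), (\ref{tors}) and (\ref{zt}) give (b) and (c). In case (d), $Z$ has no visible types, and both numbers are $m(\lambda)$.

In case (a), all generators and relations of $\Theta$ are visible; for $\nu=\nu_p$ this uses $p+2\leq D-p$. Hence $I=m(\nu')+n(\Theta)$, which is the asserted value. The leading terms correspond to the restrictions of the maps $\Theta\to\Q$ to the socle $\LL_\nu$, which $V_\nu$ generates over $R$. Each family of Step 4 restricts onto the corresponding family for $\LL_\nu$, because $\Hom_\fl$ is exact. If $\LL_\nu$ is infinite-dimensional, these two families are independent by the same argument as before. Otherwise the first one exhausts $\Hom(\LL_\nu,\Q)$, by \eref{coh}. This proves (a).

Finally, add $\eps$ to $d_2$, $\Delta$ and $\tau$. This leaves $B$ and the $R$-module $\Q_\tau$ unchanged. For small $\eps\neq0$ case (d) applies, so there is a unique intertwiner with leading term $e$. Its Casimir eigenvalue equation, solved in powers of $P$, gives the sum in \eref{lim}. Under (\ref{dual}) it is the $R$-linear extension of $e$ to $M((\eps))$, evaluated on $\Lambda$. If $e$ is a possible leading term, this extension kills $Z$ and is regular on $\Lambda_1$. Outside case (a), $\Lambda/\Lambda_1$ has no visible types, so it is regular on $\Lambda$. The limit therefore exists and is an intertwiner. \qed

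\section{Application: Exhaustiveness and positivity}\label{sApp}

The answer is simple when the OPE starts at or above the twist $D-2$ of conserved currents. In a four-dimensional GCI theory, this excludes only the unit operator and free massless fields.

\begin{prop}\label{P3}
Let $\tau=D-2$, let the two fields be arbitrary, and let $\lambda=(\Delta;\ell)$ have twist $\geq\tau$. If the twist differs from $D$, every $e\in S(\lambda)^*$ is the leading term of exactly one intertwiner, given by \eref{lim}. If the twist equals $D$, then
\[
I^0_\tau(\lambda)=n_{12}(F),\qquad I_\tau(\lambda)=n_{12}(F)+m(\Delta-1;\ell_1+1,\ell_2,\dots,\ell_r),
\]
where $F$ has highest weight $(\ell_1,\ell_1,\ell_2,\dots,\ell_r)$. In particular, no contribution of twist $D$ with $\ell_1<|d_1-d_2|$ is detected by an intertwiner.
\end{prop}

\noindent\textit{Proof.}
A type is now visible if its level and first weight add up to at most 2. This fails for $\nu'$ when $\nu$ is long, and for all BGG types in positions $\geq2$. For $\nu_1$ the sum is $2+f_0-f_1$. So Proposition~\ref{P2} gives $I=I^0=m(\lambda)$, unless $\nu=\nu_0$ with $f_0=f_1$. This means that $\lambda$ has twist $D$, and then $z_0^\tau=h_0$ and $z_1^\tau=m_1$. The last assertion holds because the levels of $F$ lie in $[-\ell_1,\ell_1]$. \qed

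For two scalar fields and $\ell=(L,0,\dots,0)$, the branching rules show that $F$ contains exactly one $so(D)$ scalar. By symmetry it is at level 0. Thus twist $D$ is detected if and only if $d_1=d_2$.

For example, let $\varphi$ be the free massless field in $D=4$, with 2-point function $1/x_{12}^2$. Then
\[
x_{12}^2\,\varphi(x_1)\,{:}\varphi^3{:}(x_2)=3\,{:}\varphi^2{:}(x_2)+x_{12}^2\,{:}\varphi(x_1)\varphi^3(x_2){:}\,.
\]
Up to a factor, the only intertwiner to a scalar of dimension 4 is $\iota\circ(\square_1+\partial_1\cdot\partial_2)$, and it annihilates this expression. \eref{E} gives $\iota\circ\square_1$ instead, which produces $8\,{:}\varphi^4{:}$. So intertwiners are not exhaustive even under GCI.

\medskip

Next consider the setting of \cite{NRW}: two scalars of equal dimension, $D=4$, $\tau=0$, and $\lambda=(2\kappa+L;L,0)$ with an integer $\kappa\geq1$. Here $m(\lambda)=1$.

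For $\kappa\geq2$ we have $\nu=\nu_0$, with $F$ of highest weight $(2\kappa+L-4,L,0)$. This module contains $2\kappa-3$ scalars, whose levels are symmetric about 0. One of them is at level 0, so $I^0=1$. For $\kappa=1$ and $L=0$, case (d) applies. For $\kappa=1$ and $L\geq2$, case (b) applies with $p=1$, and again $I^0=1$.

For $\kappa=L=1$, however, case (a) applies. Since $\LL_\nu$ has no level 0, we get $I^0=0$: the conserved current is missed. One can see this directly. The symbol given in \cite{NRW} is
\[
(\partial_1\partial_2)(v\partial_1-v\partial_2)-\square_1\,v\partial_2+\square_2\,v\partial_1,
\]
with a polarization vector $v$, and it vanishes at $\partial_1+\partial_2=0$. The current is recovered by \eref{E}, or by \eref{lim} with $\tau=2$ after subtracting the vacuum contribution.

\medskip

Because Proposition~\ref{P1} allows arbitrary input fields, the reduction can be iterated. By \eref{sel}, $n-2$ successive reductions of an $n$-point function select a chain of representations and 3-point structures. They leave a 2-point function whose coefficient is the amplitude of that partial wave.

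The same operators test positivity when it is not known in advance. Let $\HH$ be a $\g$-module of local fields with a nondegenerate invariant hermitean form. Assume that products of fields have covariant formal expansions with coefficients in $\Y$, with finitely many terms of each type. Assume also that $\HH$ is generated from the unit field by taking derivatives and expansion coefficients of products with given quasiprimary fields $\phi_a$. The \emph{reduced fields} are the unit field and, recursively, the fields $\wh E_\lambda(e)\,\phi_a\psi$ with $\psi$ reduced and $\tau=0$.

\begin{prop}
The form on $\HH$ is positive if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] At each step, $\phi_a\psi$ has no terms of negative twist, and its reductions are quasiprimary.
\item[(ii)] Reduced fields whose type violates the unitarity bound vanish.
\item[(iii)] For each type, the matrix of 2-point amplitudes of the reduced fields is positive semidefinite.
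\end{enumerate}
\end{prop}

\noindent\textit{Proof.}
Necessity follows from Proposition~\ref{P1}. Conversely, $E_\lambda(e)$ has leading term $e$, so by induction on the level these maps generate $T_0$ over $R$. The expansion of $\phi_a\,\partial\psi$ is the derivative of that of $\phi_a\psi$. Hence the reduced fields and their derivatives span $\HH$. Quasiprimary fields of different types generate orthogonal subspaces. For a fixed type, the form is the tensor product of the matrix in (iii) with the invariant form of $M_\lambda$, which is positive semidefinite by (ii). \qed

We have not evaluated these conditions for the exotic 6-point structure studied in \cite{NRW}. The operators needed to do so in four dimensions, including the tensor--scalar ones that were missing there, are given by \eref{E}.

\begin{thebibliography}{99}\small
\bibitem{BN} B.~Bakalov, N.M.~Nikolov, Jacobi identity for vertex algebras in higher dimensions, J.~Math.~Phys.\ 47 (2006) 053505.
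\bibitem{BEPS} X.~Bekaert, J.~Erdmenger, D.~Ponomarev, C.~Sleight, Quartic AdS interactions in higher-spin gravity from conformal field theory, arXiv:1508.04292.
\bibitem{BCK} S.~Ben Sa\"id, J.-L.~Clerc, K.~Koufany, Conformally covariant bi-differential operators for differential forms, Commun.\ Math.\ Phys.\ 373 (2020).
\bibitem{BC} B.D.~Boe, D.H.~Collingwood, A comparison theory for the structure of induced representations I, J.~Algebra 94 (1985) 511; II, Math.~Z.\ 190 (1985) 1.
\bibitem{CS} A.~\v Cap, V.~Sou\v cek, Curved Casimir operators and the BGG machinery, SIGMA 3 (2007) 111.
\bibitem{Cl} J.-L.~Clerc, Singular conformally invariant trilinear forms, II: the higher multiplicity cases, arXiv:1507.01470.
\bibitem{ES} M.~Eastwood, J.~Slov\'ak, Semiholonomic Verma modules, J.~Algebra 197 (1997) 424.
\bibitem{Ja} J.C.~Jantzen, Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren, Math.\ Ann.\ 226 (1977) 53.
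\bibitem{KS} P.~Kravchuk, D.~Simmons-Duffin, Counting conformal correlators, arXiv:1612.08987.
\bibitem{Kr} J.~Kroeske, Invariant bilinear differential pairings on parabolic geometries, arXiv:0904.3311.
\bibitem{Le} J.~Lepowsky, A generalization of the Bernstein--Gelfand--Gelfand resolution, J.~Algebra 49 (1977) 496.
\bibitem{NRW} C.~Neumann, K.-H.~Rehren, L.~Wallenhorst, New methods in conformal partial wave analysis, arXiv:1112.3512.
\bibitem{NRT05} N.M.~Nikolov, K.-H.~Rehren, I.T.~Todorov, Partial wave expansion and Wightman positivity in conformal field theory, arXiv:hep-th/0504146.
\bibitem{NRT08} N.M.~Nikolov, K.-H.~Rehren, I.T.~Todorov, Harmonic bilocal fields generated by globally conformal invariant scalar fields, arXiv:0704.1960.
\bibitem{NT} N.M.~Nikolov, I.T.~Todorov, Rationality of conformally invariant local correlation functions on compactified Minkowski space, Commun.\ Math.\ Phys.\ 218 (2001) 417.
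\bibitem{OY} Y.~Oshima, M.~Yamazaki, Determinant formula for parabolic Verma modules of Lie superalgebras, arXiv:1603.06705.
\bibitem{OR} V.~Ovsienko, P.~Redou, Conformally invariant differential operators on tensor densities, arXiv:math/0104232.
\bibitem{Pa} R.~Parthasarathy, Criteria for the unitarizability of some highest weight modules, Proc.\ Indian Acad.\ Sci.\ 89 (1980) 1.
\bibitem{Pe} J.~Penedones, Writing CFT correlation functions as AdS scattering amplitudes, arXiv:1011.1485.
\bibitem{PTY} J.~Penedones, E.~Trevisani, M.~Yamazaki, Recursion relations for conformal blocks, arXiv:1509.00428.
\bibitem{PZ} L.~Peng, G.~Zhang, Tensor products of holomorphic representations and bilinear differential operators, J.~Funct.\ Anal.\ 210 (2004) 171.
\bibitem{So} P.~Somberg, Rankin--Cohen brackets for orthogonal Lie algebras and bilinear conformally invariant differential operators, arXiv:1301.2687.
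\bibitem{Wa} L.~Wallenhorst, Higher order conformal partial wave analysis in 4-dimensional quantum field theory, Master's thesis, G\"ottingen, 2012.
\bibitem{Wy} N.~Wyderka, Positivity analysis of a non trivial 4-point correlation function in 4D conformal quantum field theory, Bachelor's thesis, G\"ottingen, 2013.
\end{thebibliography}
\end{document}
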